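# Priors with Independent Entries Cannot Adapt to Sparse Covariances in Operator Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard prior for a sparse covariance matrix draws the entries independently from a shrinkage or spike and slab distribution and conditions on positive definiteness. Such posteriors can be nearly minimax under the Frobenius norm. We study them under the operator norm, the loss in which sparsity permits consistency when $p\gg n$, and prove an impossibility theorem that covers every symmetric entry distribution. Let $p$ and the row sparsity $k$ be arbitrary powers of $n$. If the posterior is nearly minimax for matrices made of $2\times2$ blocks, then its worst-case operator norm error over well-conditioned $k$-sparse matrices is at least $\min\{1,\sqrt{pk/n}\}$, up to an arbitrarily small power of $n$. Thresholding attains $k\sqrt{\log p/n}$. For the beta-mixture prior the exponent is exact. That posterior is inconsistent once $pk\ge n^{1+\eta}$ for some $\eta>0$, even along true covariances converging to the identity, and even when the sample covariance is consistent.

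## 1 Introduction

Let $X_1,\dots,X_n$ be a sample from $N_p(0,\Sigma)$, where $\Sigma$ has at most $k$ nonzero entries in each row. Sparsity is assumed so that $\Sigma$ can be learned when $p$ is as large as $n$ or larger. Consistency under the Frobenius norm is then impossible, since the diagonal alone contributes $p/n$ to the squared error. The relevant loss is the operator norm, which controls eigenvalues, principal components and the inverse.

The frequentist theory is well understood. Thresholding the sample covariance gives error $k\sqrt{\log p/n}$ without knowledge of $k$ (Bickel and Levina, 2008). Cai and Zhou (2012) showed that this rate is minimax in the sparse high-dimensional regime.

The main Bayesian proposals put independent priors on the entries and restrict them to positive definite matrices. Wang (2015) used a spike and slab distribution. Lee, Jo and Lee (2021) introduced the beta-mixture prior and obtained the Frobenius rate $\sqrt{(p+s_0)\log p/n}$, where $s_0$ counts the nonzero off-diagonal entries. They required $(p+s_0)\log p=o(n)$, and tied the restriction $p\ll n$ to their method of proof. To reach $p>n$, Lee and Lee (2021) thresholded the draws from an inverse Wishart posterior, which is no longer a posterior distribution.

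Operator norm rates for genuine posteriors are known for unstructured covariances (Lee and Lee, 2018), factor and spiked models (Pati et al., 2014; Gao and Zhou, 2015), and precision matrices with a known graph (Banerjee and Ghosal, 2014; Sarkar et al., 2023). We know of no published rate of this kind for entrywise priors on a covariance with unknown support. Maleki et al. (2026, Section 6.4) list contraction under non-intrinsic losses, including the operator norm for covariances, as a major open problem.

In this paper we show that the expected operator norm theorem is false, and that no choice of symmetric entry distribution repairs it. There are two main results.

First, every such prior either loses a power of $n$ on the simplest sparse matrices, or has operator norm error essentially $\min\{1,\sqrt{pk/n}\}$ on $k$-sparse matrices (Theorem 3.1). No condition is placed on the tails, scale, shape or atoms of the entry distribution.

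Second, the usual priors fall in the second case, at one sequence of true covariances converging to the identity (Theorem 3.3). This determines the operator norm rate of the beta-mixture posterior up to an arbitrarily small power of $n$. It also shows that the condition $(p+s_0)\log p=o(n)$ is essentially necessary for consistency.

Earlier negative results for sparse priors, such as Bhattacharya et al. (2016), identify particular shapes that shrink poorly. Hoffmann, Rousseau and Schmidt-Hieber (2015) bounded the speed at which posterior mass can vanish under non-intrinsic losses. They also showed that spike and slab priors are sup-norm optimal in white noise, where the likelihood factorizes. Closest in spirit to our theorem is the lower bound of Zhang, Wainwright and Jordan (2017) for all coordinate-separable penalties in regression. It uses an ill-conditioned design, whereas our example is asymptotically perfectly conditioned.

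Section 2 describes the priors, Section 3 states the results, and Section 4 discusses their scope. The proofs are in the appendices.

## 2 Priors with Independent Entries

### 2.1 Notation

We write $\|A\|$, $\|A\|_F$ and $\|A\|_{\max}$ for the operator, Frobenius and largest-entry norms, and $\langle A,B\rangle=\operatorname{tr}(A^TB)$. The vector $\mathbf 1_d$ and the $d\times d$ matrix $J_d$ have all entries equal to one.

Let $\mathcal U(\tau)$ be the set of symmetric $p\times p$ matrices with spectrum in $[1/\tau,\tau]$, and let $\mathcal U(\infty)$ be the positive definite cone. Let $\mathcal U(k,\tau)$ consist of the members of $\mathcal U(\tau)$ with at most $k$ nonzero entries per row, the diagonal included.

The letter $C$ denotes an absolute constant. The constant $C'$ may also depend on quantities that are fixed as $n\to\infty$.

### 2.2 Model and prior

We observe $\mathbf X_n=(X_1,\dots,X_n)$, independent with law $N_p(0,\Sigma_0)$. We write $\mathbb E_0$ for expectation and $S=n^{-1}\sum_iX_iX_i^T$.

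Under the unconstrained prior $\Pi^u$, the entries of a symmetric matrix $\Sigma=(\sigma_{ij})$ are independent, with
$$\sigma_{ij}\sim\pi\quad(i<j),\qquad \sigma_{ii}\sim g .$$
The prior is
$$\Pi=\Pi^u\{\,\cdot\mid\Sigma\in\mathcal U(\tau)\},\tag{1}$$
where the conditioning event is assumed to have positive probability.

### 2.3 Examples

The *beta-mixture prior* with beta parameters $(1/2,1/2)$ takes $g$ to be a gamma density and $\pi$ to be the horseshoe law with scale $\tau_1$. This is the law of $\tau_1\xi\xi'$, where $\xi$ is standard normal and $\xi'$ is an independent half-Cauchy variable.

The *spike and slab prior* takes $\pi=(1-\pi_1)N(0,\nu_0^2)+\pi_1N(0,\nu_1^2)$, where $\nu_0=0$ is allowed.

Laplace, generalized double Pareto and symmetric nonlocal distributions also give priors of the form (1).

## 3 Posterior convergence rate

We use the following conditions.

**(A1)** $p\asymp n^\beta$ and $k\asymp n^\kappa$ for some $0<\kappa\le\beta<\infty$.

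**(A2)** The law $\pi=\pi_n$ is symmetric about zero, and $\tau=\tau_n\in[2,\infty]$. The density $g$ is fixed, continuous and positive on $(0,\infty)$.

Condition (A1) allows both $p\ll n$ and $p\gg n$, and $\kappa$ may be arbitrarily small. Condition (A2) allows $\pi$ to depend on $n$ and $p$ in any way. For $\eta>0$ put
$$\epsilon_n=\min\Big\{1,\ n^{-\eta}\sqrt{pk/n}\Big\}.$$

**Theorem 3.1.** *Assume (A1), and fix $g$ and $\eta>0$. There are constants $c,\eta_0>0$ and $\tau_0>1$ such that, for all large $n$, every prior (1) satisfying (A2) has at least one of the following properties:*

$$\text{(a)}\quad\sup_{\Sigma_0\in\mathcal U(2,\tau_0)}\mathbb E_0\,\Pi\Big\{\|\Sigma-\Sigma_0\|_F^2>n^{\eta_0}\frac pn\ \Big|\ \mathbf X_n\Big\}\ge\frac18,$$

$$\text{(b)}\quad\sup_{\Sigma_0\in\mathcal U(k,\tau_0)}\mathbb E_0\,\Pi\big\{\|\Sigma-\Sigma_0\|>c\,\epsilon_n\ \big|\ \mathbf X_n\big\}\ge\frac18 .$$

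On $\mathcal U(2,\tau_0)$, thresholding has squared Frobenius error of order at most $p\log p/n$. So (a) says that the posterior loses a power of $n$ on matrices with blocks of size at most two. Consequently, a posterior that is nearly minimax under the Frobenius norm, for every $\tau_0$, must satisfy (b).

Since $\|A\|_F^2\le p\|A\|^2$, operator norm accuracy on $\mathcal U(2,\tau_0)$ also excludes (a). Taking $\eta$ small gives the next statement.

**Corollary 3.2.** *Assume (A1) and (A2). Suppose that, for every $\tau_0$, the posterior contracts under the operator norm at rate $n^{-1/2+o(1)}$ uniformly over $\mathcal U(2,\tau_0)$. Then the following hold for some $\tau_0$.*

1. *If $\min(\beta,2\kappa)<1$, the posterior does not contract at rate $n^{o(1)}\min(k,\sqrt p)/\sqrt n$ uniformly over $\mathcal U(k,\tau_0)$.*
2. *If $\beta+\kappa>1$, it is not uniformly consistent over $\mathcal U(k,\tau_0)$.*

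The rate in the first assertion is attained by thresholding or by the sample covariance. Thus no prior of the form (1) is adaptively minimax under the operator norm.

For the usual priors we can say more. Consider the following condition.

**(A3)** $\displaystyle\int\min(1,nt^2)\,\pi(dt)\le\frac{n^{o(1)}}p$, and $\displaystyle\inf_{|a|\le1}\pi\big([a-n^{-1/2},a+n^{-1/2}]\big)\ge\exp(-n^{o(1)})$.

The first part says that the prior expects few detectable entries in each row. The second says that it does not rule out any signal of size at most one.

The horseshoe law satisfies $\pi(|t|>x)\le\tau_1/x$, so the integral in (A3) is at most $2\tau_1\sqrt n$. Restricting to $\xi'\in[1/\tau_1,2/\tau_1]$ shows that its density on $[-2,2]$ is at least a multiple of $\tau_1$. Hence (A3) holds whenever
$$n^{-C'}\le\tau_1\le n^{o(1)}/(p\sqrt n).$$
This range contains the choice $\tau_1\asymp1/(p^2\sqrt n)$ of Lee, Jo and Lee (2021), and the value $\sqrt{\log p}/(p\sqrt n)$ recommended by Lee et al. (2022). The spike and slab prior satisfies (A3) if $\nu_1$ is fixed, $\nu_0^2\le1/(np)$ and $n^{-C'}\le\pi_1\le n^{o(1)}/p$.

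**Theorem 3.3.** *Assume (A1) and fix $\eta>0$. There are $c>0$ and matrices $\Sigma_0=\Sigma_{0,n}$, with at most $k$ nonzero entries per row and $\|\Sigma_0-I_p\|\to0$, such that*
$$\mathbb E_0\,\Pi\big\{\|\Sigma-\Sigma_0\|\le c\,\epsilon_n\ \big|\ \mathbf X_n\big\}\longrightarrow0$$
*for every sequence of priors satisfying (A2) and (A3).*

The lower bound is sharp. Let $\beta+\kappa<1$, and take the beta-mixture prior with exponential $g$, $\tau_1\asymp1/(p^2\sqrt n)$ and a fixed $\tau\ge\max(3,\tau_0)$. Theorem 3.1 of Lee, Jo and Lee (2021), with $s_0=pk$, gives the Frobenius rate $\sqrt{pk\log p/n}$ on $\mathcal U(k,\tau_0)$. The same rate therefore holds under the operator norm, and Theorem 3.3 shows that its exponent cannot be lowered.

Ignoring factors $n^{o(1)}$ and boundary cases, the comparison is as follows.

| Procedure | Operator norm rate | Consistent when |
|---|---|---|
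| Thresholding | $k/\sqrt n$ | $\kappa<1/2$ |
| Sample covariance | $\sqrt{p/n}$ | $\beta<1$ |
| Beta-mixture posterior | $\sqrt{pk/n}$ | $\beta+\kappa<1$ |

For example, take $p=n^{0.995}$ and $k=n^{0.01}$. Both frequentist estimators are consistent, and every eigenvalue of $\Sigma_0$ tends to one. Yet the posterior becomes certain that some eigenvalue differs from one by a fixed amount.

Informally, the cause is that the Gaussian likelihood couples errors in different entries. Our $\Sigma_0$ contains small blocks of entries of size $n^{-1/2}$, which a sparse prior sets to zero. The coupling concentrates the resulting score on a few entries that are truly zero, and including those entries raises the likelihood by more than it costs under the prior. This leaves a new score, again too small to detect entry by entry, but arranged in larger blocks. After a fixed number of rounds, almost all of the initial Frobenius error, on the scale of exponents, lies in a few eigenvalues.

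## 4 Discussion

For priors with independent entries, Frobenius optimality forces the worst-case operator norm error to be essentially as large as the Frobenius bound, until that bound reaches one. Adaptation under the operator norm therefore requires leaving the class (1). The post-processing of Lee and Lee (2021) does so. The screened prior of Lee et al. (2022) is data dependent and is not covered by our results.

Several cases remain open.

- We do not treat hyperpriors shared by all entries.
- We do not exclude a prior that is tuned to one known $k$ and accepts alternative (a).
- We require $k$ to be a positive power of $n$, so bounded row sparsity is not settled.
- The construction uses nonzero entries of size $n^{-1/2}$, so it says nothing under a minimum signal condition.

Finally, the auxiliary exponents in the proof are very small. The results are asymptotic and do not locate the sample size at which the effect becomes visible.

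## Appendix A: Proofs of Theorems 3.1 and 3.3

Decreasing $\eta$ strengthens both theorems, so we assume $\eta<\kappa$. Put
$$\theta=\min\{1/2,\ (\beta+\kappa)/2-\eta\},$$
so that $\epsilon_n\asymp n^{\theta-1/2}$. All $o(\cdot)$ terms and all thresholds for "large $n$" below are uniform in $\pi$ and $\tau$.

### A1. A competing covariance matrix

The first proposition constructs $\Sigma_0$ together with a matrix $\Sigma_*$ that has few nonzero entries. The matrix $\Sigma_*$ is far from $\Sigma_0$, but is almost a stationary point of the expected log-likelihood.

**Proposition A.1.** *There are $\nu\in(0,1/18]$ and an integer $r$, depending only on $\beta,\kappa,\eta$, with the following property. For each fixed $\gamma_0\in(0,1/10]$ and all large $n$, there are matrices $\Sigma_0,\Sigma_*$ and numbers*
$$\tfrac12n^\nu<\mu\le n^\nu,\qquad \mu^{32}\le M\le n^{1/6},\qquad\tfrac12\gamma_0n^{\theta-1/2}<\gamma\le\gamma_0n^{\theta-1/2},\qquad T\ge pM^{5/2}/8$$
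*such that, with $\bar\gamma=\gamma+\sqrt r/\mu$:*

(i) *$\Sigma_0$ has at most $k$ nonzero entries per row, $\|\Sigma_0-I_p\|\le4/\mu^2$ and $\|\Sigma_*-\Sigma_0\|\le2\gamma$.*

(ii) *$\Sigma_*$ has at most $(4r+2)T/\mu^2$ nonzero entries, and at most $3\gamma\sqrt n/\mu^2$ in each row.*

(iii) *If $\|\Sigma-\Sigma_0\|\le\gamma/2$, then $n\|\Sigma-\Sigma_*\|_F^2\ge T/16$.*

(iv) *$\Sigma_*^{-1}(\Sigma_*-\Sigma_0)\Sigma_*^{-1}=G+E$, where*
$$\|G\|_{\max}\le n^{-1/2},\qquad n\|G\|_F^2\le T\sqrt M,\qquad n\|E\|_F^2\le C\bar\gamma^2T .$$

### A2. Regular priors avoid the truth

For $w>0$ define
$$\rho=n^{w-1/2},\qquad\phi(t)=\min(1,nt^2),\qquad\psi_a(v)=\int_{[-2,2]}e^{-vn(t-a)^2}\pi(dt),\qquad\mathcal Z=\psi_0(w).$$
If $\mathcal Z>0$, let $\tilde\pi(dt)=\mathcal Z^{-1}e^{-wnt^2}1_{[-2,2]}(t)\,\pi(dt)$. We call $\pi$ *$w$-regular* if $\mathcal Z>0$ and

**(R1)** $\int\phi\,d\tilde\pi\le n^w/p$;

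**(R2)** $\psi_a(w)\le e^{n^w}\pi([a-\rho,a+\rho])$ for all $|a|\le1$.

**Proposition A.2.** *Let $\omega=\nu/\{8(1+\beta)\}$ and $w=\omega/16$. Take $\gamma_0$ to be a sufficiently small absolute multiple of $\omega$. For the matrix $\Sigma_0$ of Proposition A.1,*
$$\mathbb E_0\,\Pi\{\|\Sigma-\Sigma_0\|\le\gamma/2\mid\mathbf X_n\}\to0,$$
*uniformly over priors that satisfy (A2) and have $w$-regular $\pi$.*

### A3. Accurate posteriors come from regular priors

Let $F$ be the adjacency matrix of $\lfloor p/2\rfloor$ disjoint edges. For $\lambda\ge8$ and $|a|\le1$ put
$$\Sigma_a^\lambda=\lambda I_p+aF,\qquad\mathcal B_a=\big\{\Sigma:\|\Sigma-\Sigma_a^\lambda\|_F^2\le pn^{w/2-1},\ \|\Sigma-\Sigma_a^\lambda\|\le1\big\}.$$
Write $\mathbb E_{(a)}$ for expectation when the true covariance is $\Sigma_a^\lambda$.

**Proposition A.3.** *For each $w\in(0,1/4)$ there is $\lambda\ge8$ such that the following holds for large $n$. If the prior satisfies (A2) with $\tau\ge2\lambda$, and $\mathbb E_{(a)}\Pi(\mathcal B_a\mid\mathbf X_n)\ge3/4$ for all $|a|\le1$, then $\pi$ is $w$-regular.*

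**Proof of Theorem 3.1.** Take $w$ and $\gamma_0$ from Proposition A.2, and $\lambda$ from Proposition A.3. Set $\eta_0=w/2$ and $\tau_0=2\lambda+2$. Choose $c\le1$ with $c\epsilon_n\le\gamma/2$.

If $\tau<2\lambda$, then (b) holds at the true covariance $\tau_0I_p$. Let $\tau\ge2\lambda$, and suppose that both (a) and (b) fail. Since $\Sigma_a^\lambda\in\mathcal U(2,\tau_0)$, the hypothesis of Proposition A.3 holds. Hence $\pi$ is $w$-regular, and Proposition A.2 gives (b), a contradiction. ∎

**Proof of Theorem 3.3.** Under (A3) we have $\mathcal Z\ge e^{-w}\pi(|t|\le n^{-1/2})\ge1/4$ for large $n$, and (R1) follows. Condition (R2) holds because $\psi_a(w)\le1$. Apply Proposition A.2. ∎

## Appendix B: Proof of Proposition A.1

### B1. Parameters

Since $0<\theta<(\beta+\kappa)/2\le\beta$, we can choose $\kappa'$ with
$$\max(0,2\theta-\beta)<\kappa'<\min(\kappa,\theta).$$
Fix $r\ge1$ so large that
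$$\frac6{2r-1}<\kappa',\qquad\frac1{2r-1}<\beta+\kappa'-2\theta .$$
Put $e_r=(2r-1)8^r+1$ and $\nu=(\theta-\kappa')/e_r$. Let $\mu$ and $D$ be the powers of two in $(n^\nu/2,n^\nu]$ and $(\gamma_0n^\theta/2,\gamma_0n^\theta]$, and set $\gamma=D/\sqrt n$. Define
$$h_l=\mu^{8^{r-l}},\qquad M=h_0^4,\qquad D_l=D\,M^{-(r-l)/2}h_l/\mu\qquad(0\le l\le r),$$
and $d_l=\sqrt M\,h_l^7$ for $1\le l\le r$.

All these numbers are powers of two. We have
$$d_l\le h_0^3<M,\qquad D_l=D_{l-1}M/d_l,\qquad D_r=D,\qquad D_0=D/\mu^{e_r}\asymp n^{\kappa'}.$$
Also $M\le n^{2/(2r-1)}$. Thus $M^3\le D_0\le k/2$ for large $n$, and $d_l$ divides $D_{l-1}$.

Layer $l$ has dimension $p_l=D_lM^{r-l}$, so $p_l=p_{l-1}/d_l$. Put $q=2\sum_{l=0}^rp_l$. Then
$$q\le4p_0=\frac{4D^2\sqrt M}{\mu^2D_0}\le\frac{4D^2}{\mu^2M^{5/2}}.\tag{2}$$
The middle expression is $O(n^{2\theta-\kappa'+1/(2r-1)})$, so $q\le p$ for large $n$. Let $m=\lfloor p/q\rfloor$ and $T=mD^2$. By (2), $T\ge pM^{5/2}/8$.

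### B2. One round

Define the $p_l\times p_l$ matrices $\Gamma_l=J_{D_l}\otimes I_{M^{r-l}}$. They satisfy
$$\|\Gamma_l\|=D_l,\qquad\|\Gamma_l\|_F=Dh_l/\mu .\tag{3}$$

Fix $l\ge1$ and write $h=h_l$. Let $f:\mathbb F_2^{\log_2M}\to\{0,1\}$ have independent Bernoulli$(h^{-2})$ values, and put
$$\hat f(u)=\sum_x\{1-h^2f(x)\}(-1)^{u\cdot x}.$$
Hoeffding's inequality gives $P\{|\hat f(u)|>h^3\sqrt M\}\le2e^{-2h^2}$. Since $2Me^{-2\mu^2}<1$ for large $n$, we can fix $f$ with $\max_u|\hat f(u)|\le h^3\sqrt M$. Taking $u=0$ and using $h^3\le\sqrt M$ gives $\sum_xf(x)\le2M/h^2$.

Let $A_l=(f(x+y))_{x,y}$, and let $H=(M^{-1/2}(-1)^{x\cdot y})_{x,y}$ be the orthogonal Walsh matrix. Put
$$U_l=H\operatorname{diag}(\hat f)/(h^3\sqrt M).$$
Both $U_l$ and $H$ have operator norm at most one and entries bounded by $M^{-1/2}$. By Fourier inversion,
$$h^3\sqrt M\,U_lH^T=J_M-h^2A_l .$$

Define the $p_l\times p_{l-1}$ matrix
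$$B_l=h^{-2}\,I_{D_{l-1}/d_l}\otimes d_l^{-1/2}\mathbf 1_{d_l}^T\otimes U_l\otimes I_{M^{r-l}},$$
and define $B_l'$ in the same way with $H$ in place of $U_l$. Both have norm at most $h^{-2}$. Since $h^{-4}d_l=h^3\sqrt M$,
$$\Delta_l:=\Gamma_l-B_l\Gamma_{l-1}B_l'^T=h^2\,J_{D_{l-1}/d_l}\otimes A_l\otimes I_{M^{r-l}} .\tag{4}$$

Each row and column of $\Delta_l$ has at most $2D_l/h^2\le2D/\mu^2$ nonzero entries. By (3), there are at most $2D^2/\mu^2$ in total. Each equals $h^2$, so
$$\|B_l^T\Delta_l\|_F\le\sqrt2D/\mu,\qquad\|\Delta_lB_l'\|_F\le\sqrt2D/\mu .\tag{5}$$
Finally, set $\Delta_0=\Gamma_0$.

### B3. Combining the rounds

Index block matrices by the layers $0,\dots,r$. Let $\Delta=\operatorname{diag}(\Delta_0,\dots,\Delta_r)$. Let $B$ have block $B_l$ in position $(l,l-1)$ and zeros elsewhere, and define $B'$ likewise. Put $P=(I-B)^{-1}$ and $P'=(I-B')^{-1}$. Since $\|B\|,\|B'\|\le\mu^{-2}$, both inverses have norm at most two.

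We claim that
$$\|P\Delta P'^T\|_{\max}\le1.\tag{6}$$
Telescoping (4) shows that, for $l\ge j$, the $(l,j)$ block of $P\Delta P'^T$ is $B_l\cdots B_{j+1}\Gamma_j$. If $Y$ has $D_{l-1}$ rows, then
$$B_l(Y\otimes I_{M^{r-l+1}})=Y'\otimes I_{M^{r-l}},\qquad Y'=h_l^{-2}\big\{(I\otimes d_l^{-1/2}\mathbf 1_{d_l}^T)Y\big\}\otimes U_l .$$
Here $Y'$ has $D_l$ rows, and $\|Y'\|_{\max}\le\sqrt{d_l/M}\,\|Y\|_{\max}\le\|Y\|_{\max}$. Induction from $Y=J_{D_j}$ bounds these blocks. The blocks with $l<j$ are handled in the same way, using $B'$. This proves (6).

Next,
$$P^T\Delta P'-\Delta=\Delta B'P'+P^TB^T\Delta P'.$$
The nonzero blocks of $\Delta B'$ and $B^T\Delta$ are those appearing in (5). Therefore
$$\|PP^T\Delta P'P'^T-P\Delta P'^T\|_F\le C\sqrt r\,D/\mu .\tag{7}$$

Write $\Delta=\operatorname{diag}(0,\dots,0,J_D)+R$. Since $D_{r-1}=D\mu^7/h_0^2\le D/h_0$, equations (3) and (4) give
$$\|R\|\le2D/h_0,\qquad\|R\|_F\le2\sum_{l<r}Dh_l/\mu\le4Dh_0/\mu .\tag{8}$$

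### B4. The two covariance matrices

For a square matrix $Y$, write $\widetilde Y=\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}$. Let $\Delta^\circ=\operatorname{diag}(\Delta_0,0,\dots,0)$. We first work in dimension $q$ and define
$$\bar\Sigma=\operatorname{diag}\big\{(I-B)^T(I-B),\ (I-B')^T(I-B')\big\},$$
$$\Sigma_0=\bar\Sigma-n^{-1/2}\widetilde{\Delta^\circ},\qquad\Sigma_*=\Sigma_0+n^{-1/2}\widetilde\Delta .$$
The final $p\times p$ matrices consist of $m$ diagonal copies of these, followed by an identity block of size less than $q$.

*Proof of (i) and (ii).* Each of $B_l$ and $B_l^TB_l$ has at most $d_lM\le M^2$ nonzero entries per row, and $B_l^T$ has at most $M$. The same holds for $B_l'$. Hence $\bar\Sigma$ has at most $4M^2$ nonzero entries per row, and $\Sigma_0$ has at most $4M^2+D_0\le k$. Moreover,
$$\|\Sigma_0-I\|\le3\mu^{-2}+D_0/\sqrt n\le4\mu^{-2},$$
and (8) gives $\|\Sigma_*-\Sigma_0\|\le2\gamma$.

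The block $\Delta_0$ cancels in $\Sigma_*$, so only $\bar\Sigma$ and $\Delta_1,\dots,\Delta_r$ contribute to its support. By (2), $4M^2q\le D^2/\mu^2$. Each copy therefore has at most $(4r+1)D^2/\mu^2$ nonzero entries, and the identity block has fewer than $D^2/\mu^2$. Each row has at most $4M^2+2D/\mu^2\le3D/\mu^2$.

*Proof of (iii).* The matrix $\widetilde{J_D}$ has eigenvalue $D$. By (8), each copy supports a unit vector $u$ with $u^T(\Sigma_*-\Sigma_0)u\ge3\gamma/4$. If $\|\Sigma-\Sigma_0\|\le\gamma/2$, then $u^T(\Sigma_*-\Sigma)u\ge\gamma/4$ for these $m$ orthonormal vectors. Thus $n\|\Sigma-\Sigma_*\|_F^2\ge nm\gamma^2/16=T/16$.

*Proof of (iv).* Consider one copy, and put $W=\bar\Sigma^{-1}=\operatorname{diag}(PP^T,P'P'^T)$. By (8), each of $\Sigma_*-\Sigma_0$ and $\Sigma_*-\bar\Sigma$ is a sum $Y_1+Y_2$ with
$$\|Y_1\|_F\le2\gamma,\qquad\|Y_2\|\le2\gamma/h_0,\qquad\|Y_2\|_F\le6\gamma h_0 .$$
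If $Y$ and $Y'$ are two such sums, expanding the product gives $\|YWY'\|_F\le C\gamma^2$. We also have the resolvent identities
$$\Sigma_*^{-1}-W=-\Sigma_*^{-1}(\Sigma_*-\bar\Sigma)W=-W(\Sigma_*-\bar\Sigma)\Sigma_*^{-1}.$$
It follows that
$$\|\Sigma_*^{-1}(\Sigma_*-\Sigma_0)\Sigma_*^{-1}-W(\Sigma_*-\Sigma_0)W\|_F\le C\gamma^2 .$$

Take $G=n^{-1/2}\widetilde{P\Delta P'^T}$ in each copy, and let $E$ be the remainder. The last display and (7) give $\|E\|_F\le C\gamma\bar\gamma$ per copy. Inequality (6) gives the entrywise bound on $G$, and (8) gives $\|G\|_F\le C\gamma h_0/\mu$ per copy. Summing squares over the $m$ copies proves (iv). ∎

## Appendix C: Proof of Proposition A.2

We bound the numerator of the posterior by fractional moments over a partition, as in Walker (2004). The likelihood is centred at $\Sigma_*$ rather than at the truth, as in the misspecification theory of Kleijn and van der Vaart (2006). The denominator is handled by the Jensen argument of Ghosal, Ghosh and van der Vaart (2000).

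We use the following case of the matrix Bernstein inequality (Tropp, 2012, Theorem 1.4). Let $Z$ be a symmetric $p\times p$ matrix with zero diagonal. Suppose that its entries above the diagonal are independent, centred, bounded by $b$, and have variance at most $v/p$. Then
$$P(\|Z\|\ge t)\le2p\exp\{-t^2/(2v+2bt/3)\}.\tag{9}$$

### C1. The likelihood near the identity

Put $\zeta=\Sigma-\Sigma_*$ and $K(\Sigma)=\log\det\Sigma+\operatorname{tr}(\Sigma^{-1}\Sigma_0)$. The likelihood ratio $\Lambda(\Sigma)$ of $\Sigma$ to $\Sigma_*$ satisfies
$$\log\Lambda(\Sigma)=-\tfrac n2\{K(\Sigma)-K(\Sigma_*)\}+\mathcal N(\Sigma,\Sigma_*),$$
where $\mathcal N(\Sigma,\Sigma')=-\frac n2\operatorname{tr}\{(\Sigma^{-1}-\Sigma'^{-1})(S-\Sigma_0)\}$.

All covariance matrices considered below are within operator distance $4\bar\gamma$ of $I_p$. By the choice of $\gamma_0$, we may assume that $C\bar\gamma\le\omega/16$ for each of the absolute constants that occur.

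The gradient of $K$ at $\Sigma_*$ is $G+E$. Its second derivative at $\Sigma$ in the direction $\zeta$ is
$$2\operatorname{tr}(\Sigma^{-1}\zeta\Sigma^{-1}\zeta\Sigma^{-1}\Sigma_0)-\operatorname{tr}(\Sigma^{-1}\zeta\Sigma^{-1}\zeta).$$
Hence
$$\big|K(\Sigma)-K(\Sigma_*)-\langle G+E,\zeta\rangle-\tfrac12\|\zeta\|_F^2\big|\le C\bar\gamma\|\zeta\|_F^2.\tag{10}$$

Let $a_j$ be the eigenvalues of $\Sigma_0^{1/2}(\Sigma^{-1}-\Sigma'^{-1})\Sigma_0^{1/2}$. They satisfy $|a_j|\le C\bar\gamma$ and $\sum_ja_j^2\le(1+C\bar\gamma)\|\Sigma-\Sigma'\|_F^2$. The variable $\mathcal N(\Sigma,\Sigma')$ is centred and has variance $\frac n2\sum_ja_j^2$. For $0<s\le1/\omega$,
$$\log\mathbb E_0e^{s\mathcal N(\Sigma,\Sigma')}=\frac n2\sum_j\{sa_j-\log(1+sa_j)\}\le\frac{s^2}4\{1+C(1+s)\bar\gamma\}\,n\|\Sigma-\Sigma'\|_F^2.\tag{11}$$

Let $\mathcal S$ be the set of pairs $i<j$ with $\sigma^*_{ij}\ne0$, and let $N_0$ be the number of remaining pairs. Define
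$$\mathcal M=\mathcal Z^{N_0}\prod_{(i,j)\in\mathcal S}\pi([\sigma^*_{ij}-\rho,\sigma^*_{ij}+\rho]),$$
which is positive by (R2). For large $n$, the choices of $\omega$ and $w$ give $(np)^{4\omega}\le\mu$ and $n^{2w}\log n\le\mu$.

### C2. The upper bound for the numerator

Let $\mathcal B=\{\|\Sigma-\Sigma_0\|\le\gamma/2\}$ and $\alpha=1-4\omega$. We prove that
$$\mathbb E_0\Big(\int_{\mathcal B}\Lambda\,d\Pi^u\Big)^\alpha\le\mathcal M^\alpha\exp\{-\alpha\omega T/128+o(T)\}.\tag{12}$$

Put $\delta=(nM)^{-1/2}$, and let $[\zeta]$ be obtained by rounding each entry of $\zeta$ towards zero to a multiple of $\delta$. Define
$$x=n\|\zeta\|_F^2,\qquad\chi=\sum_{i,j}\min(1,\zeta_{ij}^2/\delta^2).$$
Then $[\zeta]$ has at most $\chi$ nonzero entries, and $n\|\zeta-[\zeta]\|_F^2\le\chi/M$. On $\mathcal B$ we have $x\ge T/16$ by Proposition A.1(iii).

Use the entrywise bound on $G$ against $[\zeta]$, and the Frobenius bound on $G$ against $\zeta-[\zeta]$. On $\mathcal B$ this gives
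$$n|\langle G+E,\zeta\rangle|\le\sqrt{\chi x}+\sqrt{\chi T}+C\bar\gamma\sqrt{Tx}\le5\sqrt{\chi x}+C\bar\gamma x.$$
Together with (10), this yields
$$\tfrac n2\{K(\Sigma)-K(\Sigma_*)\}\ge\tfrac14(1-\omega/2)x-C'\chi.\tag{13}$$

Partition $\mathcal B$ into the cells $\mathcal C=\{[\zeta]=\zeta',\ j\le\chi<j+1\}$, where $j$ is an integer. In each nonempty cell choose a point $\Sigma_c$, and let $x_c$ be its value of $x$. Every $\Sigma\in\mathcal C$ satisfies $n\|\Sigma-\Sigma_c\|_F^2\le4(j+1)$. So, throughout $\mathcal C$, the right side of (13) is at least $\frac14(1-\omega)x_c-C'(j+1)$.

For a cell of positive prior mass, let $Y$ be the average of $e^{\mathcal N(\Sigma,\Sigma_c)}$ under $\Pi^u(\cdot\mid\mathcal C)$. Note that $\alpha/\omega\ge1$ and $\alpha/(1-\omega)\le1-3\omega$. Hölder's inequality, Jensen's inequality and (11) give
$$\begin{aligned}\mathbb E_0\big(e^{\mathcal N(\Sigma_c,\Sigma_*)}Y\big)^\alpha&\le\big(\mathbb E_0e^{\alpha\mathcal N(\Sigma_c,\Sigma_*)/(1-\omega)}\big)^{1-\omega}\big(\mathbb E_0Y^{\alpha/\omega}\big)^\omega\\&\le\exp\{\tfrac\alpha4(1-2\omega)x_c+C'(j+1)\}.\end{aligned}$$
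Put $x'=n\|\zeta'\|_F^2$. Since $x_c\ge\max(T/16,x')$, we obtain
$$\mathbb E_0\Big(\int_{\mathcal C}\Lambda\,d\Pi^u\Big)^\alpha\le e^{-\alpha\omega T/128+C'(j+1)}\big\{e^{-\omega x'/8}\,\Pi^u(\mathcal C)\big\}^\alpha .$$

On $\mathcal C$ we have $x\le4x'+\chi$ and $1\le e^{A(\chi-j)}$ for every $A>0$. Choose the constant $A$ so large that $e^{C'j-\alpha Aj}$ is summable over $j$. By subadditivity of $y\mapsto y^\alpha$, the left side of (12) is at most
$$C'e^{-\alpha\omega T/128}\sum_{\zeta'}\Big\{\int_{\mathcal B\cap\{[\zeta]=\zeta'\}}e^{(A+1)\chi-\omega x/32}\,d\Pi^u\Big\}^\alpha .$$

Enlarge $\mathcal B$ to the product set on which $|\sigma_{ij}|\le2$ for $i<j$ and $|\zeta_{ii}|\le1$. The sum then factorizes over the entries $i\le j$, and each factor has at most $n$ terms. An off-diagonal entry appears twice in $x$, so its integrand contains $e^{-wn\zeta_{ij}^2}$. There are three kinds of factor.

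- A diagonal entry contributes at most $C'n$.
- A pair in $\mathcal S$ contributes at most $C'n\{e^{n^w}\pi([\sigma^*_{ij}-\rho,\sigma^*_{ij}+\rho])\}^\alpha$, by (R2).
- For any other pair, put $\varepsilon=\int\min(1,t^2/\delta^2)\,d\tilde\pi$. Then $\varepsilon\le\min(1,Mn^w/p)$ by (R1). The term with $\zeta'_{ij}=0$ is at most $\mathcal Z^\alpha(1+C'\varepsilon)$. By Hölder's inequality, the other terms sum to at most $C'\mathcal Z^\alpha n^{1-\alpha}\varepsilon^\alpha$.

The product of all the factors is therefore at most
$$\mathcal M^\alpha\exp\big\{C'(p+|\mathcal S|)\,n^w\log n+C'p\,(np)^{4\omega}Mn^w\big\}.$$
The exponent is $o(T)$, because $p+|\mathcal S|\le C'T/\mu^2$ and $pM\mu^2=o(T)$. This proves (12).

### C3. The lower bound for the denominator

Write $\zeta=\zeta_1+Z$, where $\zeta_1$ is supported on the support of $\Sigma_*$ and $Z$ on its complement. Let $\mathcal A$ be the event
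$$\|\zeta_1\|_{\max}\le\rho,\qquad\|Z\|_{\max}\le n^{-1/2},\qquad\|Z\|\le1/\mu,\qquad n\|Z\|_F^2\le24pn^w .$$

By (R1), $\pi(|t|\le n^{-1/2})\ge\mathcal Z(1-n^w/p)\ge\mathcal Z/2$. Conditionally on this interval, $\pi$ is centred and has variance at most $6n^{w-1}/p$. Thus, given the first two requirements of $\mathcal A$, the last two hold with probability at least $1/2$, by (9) and Markov's inequality. Each diagonal requirement has probability at least $\rho/C'$. Hence
$$\Pi^u(\mathcal A)\ge\tfrac12\mathcal M\exp(-2pn^w-C'p\log n)=\mathcal Me^{-o(T)} .$$

On $\mathcal A$, Proposition A.1(ii) gives $\|\zeta\|\le3\gamma n^w/\mu^2+1/\mu\le\bar\gamma$. So $\mathcal A\subset\mathcal U(\tau)$, and (10) applies. Uniformly on $\mathcal A$,
$$n\|\zeta\|_F^2\le C'Tn^{2w}/\mu^2+24pn^w=o(T),$$
$$n|\langle G,\zeta_1\rangle|\le C'Tn^w/\mu^2=o(T),\qquad n|\langle G,Z\rangle|\le(24T\sqrt M\,pn^w)^{1/2}=o(T).$$
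The first of these bounds also gives $n|\langle E,\zeta\rangle|=o(T)$. Therefore $n|K(\Sigma)-K(\Sigma_*)|=o(T)$ on $\mathcal A$.

The average of $\mathcal N(\Sigma,\Sigma_*)$ under $\Pi^u(\cdot\mid\mathcal A)$ is centred and has variance $o(T)$. It exceeds $-\sqrt T$ with probability tending to one. On that event, Jensen's inequality gives
$$\int_{\mathcal U(\tau)}\Lambda\,d\Pi^u\ge\mathcal Me^{-o(T)}.\tag{14}$$

Since $\Pi(\mathcal B\mid\mathbf X_n)\le\Pi(\mathcal B\mid\mathbf X_n)^\alpha$, inequalities (12) and (14) yield
$$\mathbb E_0\Pi(\mathcal B\mid\mathbf X_n)\le o(1)+\exp\{-\alpha\omega T/128+o(T)\}\to0 .\qquad∎$$

## Appendix D: Proof of Proposition A.3

Put $R_n^2=pn^{w/2-1}$, $u=w/4$ and $\mathcal D=\{\|\Sigma-\lambda I_p\|\le\lambda/2\}$. Note that $\mathcal D\subset\mathcal U(\tau)$. The hypothesis implies $\Pi^u(\mathcal B_a)>0$ for every $|a|\le1$.

### D1. Contraction forces prior mass

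We first show that, if $\lambda$ is large enough,
$$I_a:=\int_{\mathcal D}e^{-un\|\Sigma-\Sigma_a^\lambda\|_F^2}\,d\Pi^u\le50\,\Pi^u(\mathcal B_a).\tag{15}$$
This reverses the usual prior mass argument, in the spirit of the lower bounds of Castillo (2008).

Assume $I_a>0$. Let $Q$ be the probability measure obtained by normalizing the integrand in (15), and put $V=n\int\|\Sigma-\Sigma_a^\lambda\|_F^2\,dQ$. Let $\Lambda_a$ be the likelihood ratio of $\Sigma$ to $\Sigma_a^\lambda$.

For $\Sigma\in\mathcal D$, both the absolute value of the mean and the variance of $\log\Lambda_a$ are at most $C\lambda^{-2}n\|\Sigma-\Sigma_a^\lambda\|_F^2$. By Chebyshev's inequality, with probability at least $7/8$,
$$\int\log\Lambda_a\,dQ\ge-C\lambda^{-2}V-1 .$$
Choose $\lambda\ge8$ with $C\lambda^{-2}\le u$. On this event, Jensen's inequality gives
$$\int_{\mathcal U(\tau)}\Lambda_a\,d\Pi^u\ge I_a\exp\Big(uV+\int\log\Lambda_a\,dQ\Big)\ge I_a/e .$$

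By Markov's inequality, $\int_{\mathcal B_a}\Lambda_a\,d\Pi^u\le8\Pi^u(\mathcal B_a)$ with probability at least $7/8$. By hypothesis, $\Pi(\mathcal B_a\mid\mathbf X_n)\ge1/2$ with probability at least $1/2$. The three events intersect, so $I_a\le16e\,\Pi^u(\mathcal B_a)$. This proves (15).

### D2. Proof of (R2)

Let $h=\lfloor p/2\rfloor$, and let $\Sigma^\circ$ be $\Sigma$ with its entries on the $h$ edges of $F$ replaced by $a$. Let $P^\circ$ be the $\Pi^u$-probability of
$$\|\Sigma^\circ-\Sigma_a^\lambda\|\le2,\qquad\|\Sigma^\circ-\Sigma_a^\lambda\|_F\le R_n .$$
This event contains $\mathcal B_a$ and is independent of the replaced entries. On $\mathcal B_a$, those entries $t_1,\dots,t_h$ lie in $[-2,2]$ and satisfy $2\sum_i(t_i-a)^2\le R_n^2$. Thus
$$0<\Pi^u(\mathcal B_a)\le P^\circ e^{nR_n^2}\psi_a(2)^h .$$
In particular $\mathcal Z>0$.

Conversely, on the event defining $P^\circ$, any values $t_i\in[-2,2]$ give $\|\Sigma-\lambda I_p\|\le4\le\lambda/2$. Hence
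$$I_a\ge P^\circ e^{-unR_n^2}\psi_a(w/2)^h .$$
Combining these bounds with (15) and $\psi_a(2)\le\psi_a(w)$ gives $\psi_a(w/2)\le e^{7n^{w/2}}\psi_a(w)$. For large $n$, it follows that
$$\int_{|t|\le2,\ |t-a|>\rho}e^{-wn(t-a)^2}\pi(dt)\le e^{-wn^{2w}/2}\,\psi_a(w/2)\le e^{-n^w}\psi_a(w).\tag{16}$$
Thus $\psi_a(w)\le2\pi([a-\rho,a+\rho])$, which implies (R2).

### D3. Proof of (R1)

Suppose that $\int\phi\,d\tilde\pi>n^w/p$. Put $L=n^w/2$ and $N=\binom p2$. By (16) with $a=0$, we have $\tilde\pi(|t|>\rho)\le e^{-n^w}$. Let $\bar\pi$ be $\tilde\pi$ conditioned on $[-\rho,\rho]$. Then $\int\phi\,d\bar\pi\ge L/p$.

For $v\ge0$, let
$$\Psi(v)=\int e^{-v\phi}d\bar\pi,\qquad\pi_v(dt)=e^{-v\phi(t)}\bar\pi(dt)/\Psi(v).$$
The mean $\int\phi\,d\pi_v$ is continuous in $v$ and decreases to the essential infimum of $\phi$. Since $\Pi^u(\mathcal B_0)>0$, that infimum is at most $nR_n^2/N<L/p$. We may therefore fix $v$ with $\int\phi\,d\pi_v=L/p$.

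The function $\phi$ takes its maximum value outside $[-\rho,\rho]$. Also $e^{-y}\le1-y/2$ on $[0,1]$. Consequently,
$$\int e^{-(v+1)\phi}d\tilde\pi\le\Psi(v+1)\le\Psi(v)\{1-L/(2p)\}.$$
On $\mathcal B_0$, both $\sum_{i<j}n\sigma_{ij}^2$ and $\sum_{i<j}\phi(\sigma_{ij})$ are at most $nR_n^2$. Exponential tilting gives
$$\Pi^u(\mathcal B_0)\le\{\mathcal Z\Psi(v)\}^N\exp\{(w+v+1)nR_n^2-NL/(2p)\}.\tag{17}$$

For a lower bound on $I_0$, draw the off-diagonal entries independently from $\pi_v$. The sum $\sum_{i<j}\phi(\sigma_{ij})$ has mean $NL/p\asymp pn^w$ and variance at most its mean. It therefore exceeds $nR_n^2=pn^{w/2}$ with probability tending to one.

These entries are symmetric and bounded by $\rho$. Their variance is at most $\rho^2L/p$, because $t^2\le\rho^2\phi(t)$ on $[-\rho,\rho]$. Since $w<1/4$, inequality (9) shows that the off-diagonal part has operator norm at most one with probability tending to one.

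Restrict the diagonal entries to $[\lambda-n^{-1/2},\lambda+n^{-1/2}]$, so that the resulting matrix lies in $\mathcal D$. On $[-\rho,\rho]$ we have
$$e^{-2unt^2}\pi(dt)\ge\mathcal Z\,\tilde\pi([-\rho,\rho])\,\Psi(v)\,e^{v\phi(t)}\pi_v(dt),$$
and $\tilde\pi([-\rho,\rho])^N\ge1/2$ for large $n$. Hence
$$I_0\ge\{\mathcal Z\Psi(v)\}^N\exp(vnR_n^2-C'p\log n).\tag{18}$$

Inequalities (15), (17) and (18) imply
$$NL/(2p)\le2pn^{w/2}+C'p\log n.$$
The left side is of order $pn^w$, so this is false for large $n$. Therefore (R1) holds. ∎
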